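# Adaptive Inferences Using Large Estimated Scores for Panel Data with Interactive Effects

Claude

*Autonomous unpublished manuscript*

## Abstract

Work on efficient estimation in large panels has aimed at the variance of generalized least squares (GLS), using an estimate of a large error covariance matrix. That variance is the efficiency bound for Gaussian errors. For other errors the bound depends on the joint distribution of the whole $N\times T$ error array. We show that this sharper bound can be attained in a panel regression with interactive effects when the distribution is unknown. The errors may be non-Gaussian, serially dependent and nonlinearly dependent across units, and the pattern of dependence is unknown. The estimator is based on score matching. It is asymptotically normal without bias correction, has consistent standard errors, and is as efficient as an oracle who knows the error distribution. The only restriction on the growth of $N$ and $T$ is $\log N=o(T)$. We prove that this restriction is necessary, and that our main condition on the dependence cannot be dropped.

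## 1 Introduction

In a linear regression with i.i.d. errors, the slope can be estimated as accurately when the error density is unknown as when it is known (Stone 1975, Bickel 1982). This property is called *adaptivity*. Related results hold for a single time series with unknown spectrum (Hannan 1963) or unknown innovation density (Kreiss 1987). In a large panel, the unknown object is a density in $NT$ dimensions. It is observed once, it is hidden by latent factors, and the units have no known ordering. This paper asks whether adaptivity survives in that setting.

### 1.1 Panel regression with interactive effects

We study the model
$$
y_{it}=X_{it}'\beta+\lambda_i'f_t+u_{it},\qquad i\le N,\ t\le T,
$$
where $\beta$ has fixed dimension $d$. As in Pesaran (2006) and Bai and Li (2014), each regressor has a factor part and an idiosyncratic part. In terms of $N\times T$ matrices,
$$
Y=\sum_{\ell=1}^d\beta_\ell X_\ell+\Gamma+U,\qquad X_\ell=\Pi_\ell+\eta_\ell. \tag{1.1}
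$$
Here $\Gamma=(\lambda_i'f_t)$ and the $\Pi_\ell$ have low rank and may be related in any way. Only $Y$ and the $X_\ell$ are observed.

Least squares in this model is inefficient, and in general asymptotically biased, when the errors are correlated (Bai 2009). Bai and Liao (2013, 2017) weight the objective by a thresholded estimate of the inverse error covariance. They obtain the GLS variance under sparsity and serial independence. The 2013 paper assumes Gaussian errors, leaves the non-Gaussian case open, and notes that serial correlation would create a bias.

Bai, Choi and Liao (2021) allow both kinds of correlation, in a model without interactive effects. They point out that their conditions require $N=o(T)$ when the errors are skewed. All of these methods use only second moments of the errors.

### 1.2 Summary of contributions

First, we construct an estimator that attains the Fisher information bound of the model in which the law of $U$ is known (Theorems 3.1 and 4.1). The main condition is that, on average, the score of an error is nearly determined by boundedly many other errors, whose identities are unknown. It holds for the errors of Bai and Liao (2013), for non-Gaussian vector autoregressions, for non-sparse Gibbs models, and for stationary random fields observed with noise at unknown locations. The variance of GLS can be an arbitrarily large multiple of the bound.

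Second, the estimator has no asymptotic bias under serial dependence or skewness. This is so for every $N,T\to\infty$ with $\log N=o(T)$. The factors in $\Gamma$ may have any strength, and only an upper bound on their number is needed.

Third, we find the limits of adaptivity (Theorem 4.2). If $\log N/T$ stays away from zero, there is a Gaussian family satisfying all our assumptions in which the oracle improves on ordinary least squares and no feasible estimator does so uniformly. Thus adaptivity over our class is possible if and only if $\log N=o(T)$. Without the locality condition, adaptivity fails whenever $N/T\to\infty$.

Several ingredients come from earlier work. Score matching is due to Hyvärinen (2005), and Feng et al. (2024) apply it to regression with i.i.d. errors. The discretized one-step update and the estimation of information by a difference quotient are Le Cam's (see Le Cam and Yang 2000). Defactored regressors are used as instruments to avoid incidental parameter bias by Cui et al. (2022). Moon and Weidner (2015) and Armstrong et al. (2022) study redundant and weak factors. Chen et al. (2021) study likelihood estimation with interactive effects and a known density. To our knowledge, adaptivity to an unknown joint law of cross-sectionally and serially dependent errors has not previously been established for growing $N$.

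Section 2 explains the difficulty. Section 3 gives the conditions, the estimator and its limiting distribution. Section 4 treats optimality and impossibility, and Section 5 concludes. The proofs are in the appendices.

We write $n=NT$ and $X\cdot b=\sum_\ell b_\ell X_\ell$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$, and $\langle A,B\rangle=\operatorname{tr}(A'B)$. The matrix $[A]_r$ is the singular value decomposition of $A$ truncated to rank $r$. An $N\times T$ matrix is identified with a vector in $\mathbb R^n$ when an $n\times n$ matrix acts on it. Limits are taken along arbitrary sequences of models with $N,T\to\infty$. The constant $K$ is fixed and unknown, and $C$ is a generic constant.

## 2 Challenge of Inference Based on a Large Estimated Score

Let $U$ have density $e^{-V}$, and let $\psi=\nabla V(U)$ be its score, an $N\times T$ matrix. For Gaussian errors with covariance $\Omega$, we have $\psi=\Omega^{-1}U$. The oracle bases inference on $\langle\eta_\ell,\psi\rangle$. To imitate the oracle, we need an estimate $\widehat\Psi$ with
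$$
n^{-1/2}\langle\eta_\ell,\widehat\Psi-\psi\rangle=o_p(1). \tag{2.1}
$$
This is a nonlinear form of the "weighted convergence" of Bai and Liao (2013). There are three obstacles.

The first is that $V$ must be learned from one dependent observation. We use an exponential form of Stein's identity, which controls the score matching criterion without a mixing condition.

The second is that $\widehat\Psi$ may converge arbitrarily slowly, so an expansion in its error is of no use. But at the true $\beta$, any function of $Y-X\cdot\beta$ is independent of $\eta$. Hence (2.1) needs only $\|\widehat\Psi-\psi\|_F^2=o_p(n)$. Contiguity carries this to nearby slopes, so no sample splitting is needed.

The third is that $\eta_\ell$ is unobserved. Subtracting principal components from $X_\ell$ leaves an error that is hard to control when $N$ and $T$ are of very different orders. We remove it by a second projection, applied to a cross-moment matrix.

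## 3 Adaptive Estimation Under Unknown Dependence

### 3.1 General conditions

We treat $\Gamma$ and the $\Pi_\ell$ as nonrandom. Equivalently, they are independent of $(\eta,U)$ and we condition on them.

**Assumption 3.1.** (i) Every linear combination of $\Gamma,\Pi_1,\dots,\Pi_d$ has rank at most a known constant $\bar r$.

(ii) The nonzero singular values of each $\Pi_\ell$ are at least $2\kappa^6\sqrt{N\vee T}$, for a known sequence $\kappa\to\infty$ with $\kappa=o(\sqrt{N\wedge T})$.

If the factors in the regressors are pervasive, one can take $\kappa=\log(N\wedge T)$. The singular values of $\Gamma$ are unrestricted.

**Assumption 3.2.** We have $\eta_\ell=B_\ell\zeta$, where $B_\ell$ is nonrandom and $\zeta$ is a finite or infinite vector independent of $U$. The coordinates of $\zeta$ are independent, with mean zero, variance one and $Ee^{s\zeta_a}\le e^{Ks^2/2}$. For each unit vector $c\in\mathbb R^d$, the $n\times n$ covariance matrix of $\eta\cdot c$ has eigenvalues in $[1/K,K]$.

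The $B_\ell$ are unknown and need not be sparse.

Call $(A_i)_{i\le N}$ a *$D$-system* if each $A_i$ is a set of at most $D$ units containing $i$, and each unit belongs to at most $D$ of the sets. Define
$$
e(D)=\min_{D\text{-systems}}\ \frac1n\sum_{i,t}E\operatorname{var}\big(\psi_{it}\mid u_{js}:j\in A_i,\ |s-t|\le D\big).
$$

**Assumption 3.3.** (i) Smoothness: $U$ has density $e^{-V}$, where $K\|u\|_F^2/2-V(u)$ is finite and convex.

(ii) No further factors: $Eu_{it}^2\le K$ and $\|U\|=O_p(\sqrt{N\vee T})$.

(iii) Stationarity: the law of any block of consecutive columns of $U$ depends only on its length.

(iv) Locality: $\lim_{D\to\infty}\limsup_{N,T}e(D)=0$.

Under (i), $V$ is differentiable almost everywhere. For smooth $V$, the condition says $\nabla^2V\preceq KI$. It allows skewed, multimodal and Student errors, and it holds whenever the errors contain an independent $N(0,1/K)$ component. Condition (iv) takes the place of sparsity. It imposes no rate, and the sets $A_i$ are unknown.

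To give examples, call an $n\times n$ matrix *$D$-local* if there is a graph on the units, of degree at most $D$, with the following property. The entry $((i,t),(j,s))$ vanishes unless $|s-t|\le D$ and $j$ equals or is adjacent to $i$. A sequence of matrices $M$ is *nearly local* if $\|M\|=O(1)$ and
$$
\lim_{D\to\infty}\limsup_{N,T}\ \min_{M_D\ D\text{-local}}\|M-M_D\|_F^2/n=0.
$$

**Proposition 3.1.** *Assumption 3.3 holds, possibly with a larger $K$, in each of the following cases.*

*(a) The errors are stationary, centered and Gaussian, and their covariance $\Omega\succeq I/K$ is nearly local. Near locality holds if $\sum_j\sum_{|v|\ge L}|Eu_{it}u_{j,t+v}|$ is bounded for $L=0$ and tends to zero as $L\to\infty$, uniformly in $i$ and $N$. It also holds under the conditions of Bai and Liao (2013): serial independence, $\|\Sigma_u\|=O(1)$, and all but $O(N)$ entries of $\Sigma_u=\operatorname{cov}(u_t)$ having absolute sum $O(1)$.*

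*(b) The errors are the stationary solution of $u_t=\Phi u_{t-1}+S\varepsilon_t$. Here $\|\Phi\|\le1-1/K$, $\|S^{-1}\|\le K$, and the absolute row and column sums of $\Phi$ and $S$ are at most $K$. The $\varepsilon_{it}$ are independent and centered, with $E\varepsilon_{it}^4\le K$ and densities $e^{-V_i}$ satisfying $|V_i''|\le K$.*

*(c) The $u_t$ are i.i.d. and centered with density $e^{-V_0}$, where $\nabla^2V_0\succeq I/K$ and $\max_i\sum_j\sup|\partial_i\partial_jV_0|\le K$.*

*(d) $u_{it}=w(x_i,t)+\sigma z_{it}$. Here $w$ is a fixed strictly stationary field on $\mathbb Z^p\times\mathbb Z$, $\sigma>0$, and the $z_{it}$ are i.i.d. $N(0,1)$ and independent of $w$. The $x_i$ are an unknown enumeration of a cube, and Assumption 3.3(ii) holds.*

The dependence in (a)–(c) need not be sparse. No mixing condition is imposed in (d).

### 3.2 The estimator

Choose integers $k\to\infty$ with $k\le\log\min\{N,T/\log N\}$. The growth may be arbitrarily slow.

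An *atom* is a triple $\alpha=(i,\omega,\vartheta)$, where $i$ is a unit and $\vartheta\in\{0,\pi/2\}$. The array $\omega=(\omega_{jv})_{j\le N,|v|\le k}$ has at most $k$ nonzero entries, all in $2^{-k}\mathbb Z\cap[-k,k]$. The atom *involves* unit $i$ and every unit $j$ with some $\omega_{jv}\ne0$. Let $\phi_\alpha(u)$ be the $N\times T$ matrix whose $(i,t)$ entry is
$$
\cos\Big(\vartheta+\sum_{j,v}\omega_{jv}u_{j,t+v}\Big),\qquad k<t\le T-k,
$$
and whose other entries are zero. Put
$$
\phi_\theta=\sum_\alpha\theta_\alpha\phi_\alpha,\qquad
\Theta=\Big\{\theta:\sum_{\alpha\text{ involving }j}|\theta_\alpha|\le k\ \text{ for all }j\le N\Big\}.
$$
The score matching criterion is
$$
\mathcal Q(\theta;u)=\tfrac12\|\phi_\theta(u)\|_F^2-\operatorname{div}\phi_\theta(u),
$$
where $\operatorname{div}\phi=\sum_{i,t}\partial\phi_{it}/\partial u_{it}$. Minimizing it over $\Theta$ is a convex quadratic program.

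Steps 2 and 3 are written for $N\ge T$. When $T>N$, apply them to the transposed matrices, with $N$ and $T$ exchanged. Ties are broken by a fixed measurable rule.

**Step 1 (score).** For a trial slope $b$, let $R(b)=Y-X\cdot b$ and $\widehat U=R(b)-[R(b)]_{\bar r}$. Let $\hat\theta$ minimize $\mathcal Q(\theta;\widehat U)$ over $\Theta$. Obtain $\widehat\Psi(b)$ from $\phi_{\hat\theta}(\widehat U)$ by capping its singular values at $\kappa\sqrt{N\vee T}$.

**Step 2 (weighted score).** Let $M_\ell=X_\ell'\widehat\Psi(b)$. Let $\widehat P_\ell$ project on the right singular vectors of $X_\ell$ with singular values above $\kappa^6\sqrt N$. Let $\widehat Q_\ell$ project on the right singular vectors of $\widehat P_\ell M_\ell$ with singular values above $\kappa^3\sqrt n$. Define
$$
\widehat\Delta_\ell(b)=n^{-1/2}\operatorname{tr}\big[(I-\widehat P_\ell)M_\ell(I-\widehat Q_\ell)\big]. \tag{3.1}
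$$

**Step 3 (initial value).** Let $m_\ell(b)=\operatorname{tr}\big(X_\ell'R(b)-[X_\ell'R(b)]_{2\bar r}\big)$. Let $\tilde\beta$ minimize $\|m(b)\|$ over $b\in n^{-1/2}\mathbb Z^d$.

**Step 4 (update).** Let $\widehat J$ be the symmetric part of the matrix with columns $\widehat\Delta(\tilde\beta)-\widehat\Delta(\tilde\beta+n^{-1/2}e_\ell)$, where $e_\ell$ is the $\ell$th coordinate vector. Set
$$
\hat\beta=\tilde\beta+n^{-1/2}\widehat J^{-1}\widehat\Delta(\tilde\beta).
$$

The proofs show that $\tilde\beta$ exists and $\widehat J$ is positive definite with probability tending to one.

### 3.3 Weighted convergence of the estimated score

The next two results deal with the obstacles of Section 2.

**Proposition 3.2.** *Suppose that Assumption 3.3 holds, $\operatorname{rank}\Gamma\le\bar r$ and $\log N=o(T)$. Then $\|\widehat\Psi(\beta)-\psi\|_F^2=o_p(n)$.*

**Proposition 3.3.** *Suppose that Assumptions 3.1 and 3.2 hold. Let $\Psi$ be any matrix independent of $\zeta$ with $\|\Psi\|\le\kappa\sqrt{N\vee T}$. Then (3.1), computed with $\Psi$ in place of $\widehat\Psi(b)$, equals $n^{-1/2}\langle\eta_\ell,\Psi\rangle+o_p(1)$.*

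Proposition 3.3 places no restriction on $N/T$.

### 3.4 Limiting distribution

Define the oracle statistic and its conditional covariance by
$$
\Delta_\ell=n^{-1/2}\langle\eta_\ell,\psi\rangle,\qquad
J=\operatorname{cov}(\Delta\mid U),\qquad
J_{\ell\ell'}=n^{-1}(B_\ell'\psi)'(B_{\ell'}'\psi).
$$

**Theorem 3.1.** *Suppose that Assumptions 3.1–3.3 hold and $\log N=o(T)$. Then $J$ and $J^{-1}$ are $O_p(1)$, $\widehat J-J=o_p(1)$, and*
$$
\sqrt{NT}(\hat\beta-\beta)=J^{-1}\Delta+o_p(1),\qquad
\sqrt{NT}\,\widehat J^{1/2}(\hat\beta-\beta)\to^d N(0,I_d).
$$

The theorem holds along every sequence of models. Wald intervals are therefore valid uniformly in $\beta$ and in the admissible $\Gamma$. The matrix $J$ may remain random in the limit. In cases (a)–(c) of Proposition 3.1, $J-EJ=o_p(1)$; see Appendix E.

## 4 Efficiency and Its Limits

### 4.1 Optimality

Consider an oracle who knows $V$, the law of $\eta$, the $\Pi_\ell$, and the matrix $\Gamma+\Pi\cdot\beta$. The oracle faces the submodel
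$$
b=\beta+h/\sqrt n,\qquad \Gamma_b=\Gamma-\Pi\cdot(b-\beta),\qquad h\in\mathbb R^d. \tag{4.1}
$$
Every member satisfies our assumptions. Denote its law by $P_h$.

**Theorem 4.1.** *Under the conditions of Theorem 3.1, for every bounded sequence $h$,*
$$
\log\frac{dP_h}{dP_0}=h'\Delta-\tfrac12h'Jh+o_p(1)\qquad\text{under }P_0.
$$
*Suppose also that $J\to^pJ_0$, a constant matrix. Then for every estimator $\check\beta$ and every bounded continuous loss $L$ with symmetric convex sublevel sets,*
$$
\lim_{H\to\infty}\liminf_{N,T}\sup_{\|h\|\le H}E_hL\big(\sqrt n(\check\beta-\beta)-h\big)\ge EL\big(N(0,J_0^{-1})\big).
$$
*The estimator $\hat\beta$ attains equality.*

**Remark 4.1.** Let $\Omega=\operatorname{cov}(U)$. The information inequality gives $E\psi\psi'\succeq\Omega^{-1}$. Hence $EJ$ dominates the matrix with entries $\operatorname{tr}(B_\ell'\Omega^{-1}B_{\ell'})/n$, which is the inverse asymptotic variance of infeasible GLS on $\eta$. For i.i.d. errors, the ratio is the error variance times its Fisher information. This product is unbounded over densities.

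**Remark 4.2.** Suppose that the errors are Gaussian and serially independent, $\Gamma=\Lambda F'$, and $\Pi_\ell=\Lambda A_\ell'+C_\ell F'$. Bai and Liao's inverse variance is $\langle X_\ell,\mathcal AX_{\ell'}\rangle/n$. Their matrix $\mathcal A$ annihilates $\Pi_\ell$ and differs from $\Omega^{-1}$ by a bounded matrix of rank $O(N+T)$. Their inverse variance therefore equals $J+o_p(1)$, and nothing is lost in this case by estimating the whole score.

### 4.2 When adaptivity is impossible

Let $d=1$ and $\Gamma=\Pi_1=0$, and let the $X_{it}$ be i.i.d. $N(0,1)$. For an orthogonal matrix $O$ of order $N/2$, let
$$
u_t\ \text{be i.i.d.}\ N\left(0,\begin{pmatrix}I&\rho O\\ \rho O'&I\end{pmatrix}\right),\qquad 0<\rho<1. \tag{4.2}
$$
We take $N$ to be a multiple of four. Otherwise, append up to three independent standard normal units, which changes nothing below.

These models satisfy Assumptions 3.1, 3.2 and 3.3(i)–(iii). They also satisfy 3.3(iv) when $O$ is a permutation matrix. Ordinary least squares has asymptotic variance $1$, and the oracle has variance $1-\rho^2$.

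**Theorem 4.2.** *Suppose that either*

*(a) $\liminf\log N/T>0$ and $O$ ranges over the permutation matrices, or*

*(b) $N/T\to\infty$ and $O$ ranges over all orthogonal matrices.*

*Then there is $\rho\in(0,1)$ such that, for every estimator $\check\beta$ and every $H>0$,*
$$
\liminf_{N,T}\ \sup_{O,\ |\beta|\le H/\sqrt n}E\min\{n(\check\beta-\beta)^2,4H^2\}\ge\frac1{1+\pi^2/H^2}.
$$

An estimator with limit $N(0,1-\rho^2)$ along every sequence of these models would make the left side at most $1-\rho^2$. For large $H$ this is impossible. Part (a), applied along a subsequence, shows that $\log N=o(T)$ is necessary for adaptivity. Part (b) shows that locality cannot be omitted.

## 5 Conclusion

When $\log N=o(T)$, not knowing the distribution of locally dependent panel errors has no first-order cost for the slope. This includes not knowing which units are dependent, and it holds in the presence of interactive effects. The growth condition is sharp.

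The result has three limitations.

- The regressors are strictly exogenous and have a weakly dependent idiosyncratic part. Lagged outcomes and deterministic policy dummies are not covered.
- The bound refers to the model in which only an upper bound on the number of factors is known. Further restrictions on $\Gamma$ could make the factor part of the regressors informative.
- The quadratic program has $N^{O(k)}$ variables, with $k\to\infty$ arbitrarily slowly. We make no claim about polynomial running time or small-sample performance.

## Appendix A. Auxiliary Lemmas

Assumption 3.3(i) implies that, for almost every $u$ and all $y$,
$$
V(u+y)\le V(u)+\langle\nabla V(u),y\rangle+K\|y\|_F^2/2. \tag{A.1}
$$
For a vector field $\xi$ on $\mathbb R^n$, put $Z(\xi)=\operatorname{div}\xi(U)-\langle\xi(U),\psi\rangle$. The change of variables in the next proof is familiar from random matrix theory (Johansson 1998).

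**Lemma A.1.** *Let Assumption 3.3(i) hold.*

*(i) $Ee^{\langle y,\psi\rangle}\le e^{K\|y\|_F^2/2}$ for all $y$.*

*(ii) Let $\xi_1,\dots,\xi_q$ be $C^1$ fields with $\|\xi_j\|_F^2\le a^2L$, $\|\nabla\xi_j\|\le a$ and $\|\nabla\xi_j\|_F^2\le a^2L$ everywhere. If $\log(2q)\le L$, then $E\max_j|Z(\xi_j)|\le Ca\sqrt{L\log(2q)}$.*

*Proof.* Let $\xi$ be one of the fields and let $|s|\le1/(2a)$. The map $u\mapsto u+s\xi(u)$ is a diffeomorphism of $\mathbb R^n$, so
$$
1=E\big[e^{V(U)-V(U+s\xi(U))}\det(I+s\nabla\xi(U))\big].
$$
For $\|A\|\le1/2$, the power series gives $\log\det(I+A)\ge\operatorname{tr}A-\|A\|_F^2$. Together with (A.1), this yields
$$
Ee^{sZ(\xi)}\le\exp\{(K/2+1)s^2a^2L\}.
$$
Hence $E\max_j|Z(\xi_j)|\le s^{-1}\log(2q)+Csa^2L$ for $0<s\le 1/(2a)$. Take $s=\sqrt{\log(2q)/L}/(2a)$ to obtain (ii). Part (i) is the same calculation for the translation $u\mapsto u-y$. ∎

In particular $E\psi=0$, $E\langle y,\psi\rangle^2\le K\|y\|_F^2$ and $E\langle y,\psi\rangle^4\le C\|y\|_F^4$.

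**Lemma A.2.** *(i) $\|\psi\|$ and $\|\eta_\ell\|$ are $O_p(\sqrt{N\vee T})$.*

*(ii) If the $N\times T$ matrix $\Psi$ and the $n\times n$ matrix $A$ are independent of $\zeta$, then*
$$
\langle\eta_\ell,\Psi\rangle=O_p(\|\Psi\|_F),\qquad
\|\eta_\ell'\Psi\|=O_p(\sqrt T\|\Psi\|),
$$
$$
\langle\eta_\ell,A\eta_{\ell'}\rangle=\operatorname{tr}(B_\ell'AB_{\ell'})+O_p(\|A\|_F).
$$

*(iii) If $M=G+E$ with $\operatorname{rank}G\le r$, then $[M]_r-G$ has rank at most $2r$ and operator norm at most $2\|E\|$.*

*Proof.* Suppose that $x'Wy$ is centered and sub-Gaussian with variance proxy $v^2$ for all unit vectors $x\in\mathbb R^p$ and $y\in\mathbb R^q$. A union bound over $1/4$-nets gives $\|W\|=O_p(v\sqrt{p\vee q})$. Apply this to $\psi$, to $\eta_\ell$, and conditionally to the $T\times T$ matrix $\eta_\ell'\Psi$. For the last, $x'\eta_\ell'\Psi y=\langle\eta_\ell,\Psi yx'\rangle$, so $v\le C\|\Psi\|$.

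The other two claims in (ii) follow from conditional variances. For (iii), $\|M-[M]_r\|\le\|M-G\|=\|E\|$. ∎

**Lemma A.3.** *Fix $p$ and $\epsilon>0$. There is a finite set $\mathcal G$ of trigonometric polynomials on $\mathbb R^p$, with dyadic rational frequencies, with the following property. Let $q$ be any density such that $\log q(z)+K\|z\|^2/2$ is finite and convex and $\int\|z\|^2q\le Kp$. Put $s_q=-\partial_1\log q$. Then $\min_{g\in\mathcal G}\int(s_q-g)^2q\le\epsilon$.*

*Proof.* At points of differentiability,
$$
q(z+y)\ge q(z)\exp\{y'\nabla\log q(z)-K\|y\|^2/2\}.
$$
Integration over $y$ gives $q\le(K/2\pi)^{p/2}$. Integration over $z$ shows that $s_q$ is sub-Gaussian, so $\int s_q^4q\le C$.

Enumerate as $g_1,g_2,\dots$ the trigonometric polynomials with dyadic frequencies and rational coefficients. They are dense in $L^2(q)$ for every density $q$. Indeed, if $f$ is orthogonal to all of them, the Fourier transform of $fq$ vanishes on a dense set.

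If the lemma fails, there are admissible $q_\nu$ with $\int(s_{q_\nu}-g_j)^2q_\nu>\epsilon$ for all $j\le\nu$. The convex functions $f_\nu=\log q_\nu+K\|z\|^2/2$ are uniformly bounded above on compact sets. By the moment bound, $f_\nu(z_\nu)\ge-C$ at some point $z_\nu$ of a fixed ball. The inequality $f_\nu(z)\ge2f_\nu(z_\nu)-f_\nu(2z_\nu-z)$ then bounds them below on compact sets.

A subsequence therefore converges locally uniformly to a convex function. Its gradients are locally uniformly bounded and converge almost everywhere (Rockafellar 1970, Theorems 10.9 and 24.5). By tightness, the corresponding limit $q$ is a density.

Use dominated convergence on balls, and tightness with the fourth moment bound outside them. This gives $\int(s_q-g_j)^2q\ge\epsilon$ for every $j$. But $s_q\in L^2(q)$ by Fatou's lemma, which contradicts density. ∎

## Appendix B. Proofs of the Weighted Convergence

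### B.1 Proof of Proposition 3.2

*Bounds on the fields.* Every atom has $\sum|\omega_{jv}|\le k^2$ and $\sum\omega_{jv}^2\le k^3$. For $\theta\in\Theta$, the entries of $\phi_\theta$ are bounded by $k$. The absolute row and column sums of $\nabla\phi_\theta$ are bounded by $k^3$. Differentiating the divergence costs one more factor $|\omega_{i0}|\le k$. Hence
$$
\|\phi_\theta\|_F\le k\sqrt n,\qquad
\|\nabla\phi_\theta\|\le k^3,\qquad
|\mathcal Q(\theta;u)-\mathcal Q(\theta;\tilde u)|\le2k^4\sqrt n\,\|u-\tilde u\|_F. \tag{B.1}
$$

*Approximation.* We claim that there is a nonrandom $\theta^*\in\Theta$ with
$$
E\|\phi_{\theta^*}(U)-\psi\|_F^2=o(n). \tag{B.2}
$$
Fix $\epsilon>0$, a value $D$ with $\limsup e(D)<\epsilon$, and a $D$-system attaining $e(D)$. For $D<t\le T-D$, let $z_{it}=(u_{j,t+v}:j\in A_i,|v|\le D)$, listed with $u_{it}$ first. By stationarity, its density $q_i$ does not depend on $t$.

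The function $q_i(z)e^{K\|z\|^2/2}$ is an integral of log-convex functions, so it is log-convex by Hölder's inequality. It is finite almost everywhere, and hence everywhere. Thus $q_i$ satisfies the conditions of Lemma A.3.

For smooth compactly supported $f$, integration by parts in $u_{it}$ gives
$$
E[\psi_{it}f(z_{it})]=E[\partial_1f(z_{it})]=E[s_{q_i}(z_{it})f(z_{it})].
$$
Therefore $E[\psi_{it}\mid z_{it}]=s_{q_i}(z_{it})$.

The dimension of $z_{it}$ is at most $D(2D+1)$. Lemma A.3 supplies $g_i$, from a finite set depending only on $(\epsilon,D,K)$, with $\int(s_{q_i}-g_i)^2q_i\le\epsilon$. Consider the field with entries $g_i(z_{it})$ for $k<t\le T-k$ and zero otherwise. Each unit belongs to at most $D$ of the $A_i$, so this field equals some $\phi_\theta$ with $\theta\in\Theta$ once $k$ is large. Its mean squared distance from $\psi$, divided by $n$, is at most $e(D)+\epsilon+2kK/T$. Since $\epsilon$ is arbitrary, the minimizer of this distance over $\Theta$ satisfies (B.2).

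*Stochastic error.* The logarithm of the number of atoms is at most $Ck\log N=o(T)$. Lemma A.1(ii) applies to the atoms with $a=k^2$ and $L=T$. Since $Z$ is linear and $\sum_\alpha|\theta_\alpha|\le Nk$,
$$
n^{-1}\sup_{\theta\in\Theta}|Z(\phi_\theta)|=O_p\big(k^{7/2}\sqrt{\log N/T}\big)=o_p(1). \tag{B.3}
$$

*Conclusion.* At $b=\beta$ we have $R=\Gamma+U$. Lemma A.2(iii) gives $\|\widehat U-U\|_F=O_p(\sqrt{n/(N\wedge T)})$. Because $k\le\log(N\wedge T)$, (B.1) shows that replacing $U$ by $\widehat U$ changes $\mathcal Q$ by $o_p(n)$ and $\phi_\theta$ by $o_p(\sqrt n)$, uniformly over $\Theta$. Moreover,
$$
\mathcal Q(\theta;U)=\tfrac12\|\phi_\theta(U)-\psi\|_F^2-\tfrac12\|\psi\|_F^2-Z(\phi_\theta).
$$
Comparing $\hat\theta$ with $\theta^*$ and using (B.2) and (B.3), we obtain $\|\phi_{\hat\theta}(\widehat U)-\psi\|_F^2=o_p(n)$.

Capping singular values is the Frobenius projection on an operator norm ball. By Lemma A.2(i), this ball contains $\psi$ with probability tending to one. On that event, the projection does not increase the error. ∎

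### B.2 Proof of Proposition 3.3

By symmetry assume $N\ge T$, and drop the index $\ell$. Write $M=G+E$, with $G=\Pi'\Psi$ and $E=\eta'\Psi$. Lemma A.2(ii) gives $\|E\|=O_p(\kappa\sqrt n)$.

Let $P$ project on the row space of $\Pi$, and let $Q$ project on the row space of $G$. Then $G=PG=GQ$. Both projections are independent of $\zeta$ and have rank at most $\bar r$.

By Weyl's inequality and Assumption 3.1(ii), $\widehat P$ and $P$ have the same rank with probability tending to one. On this event $\|X(I-\widehat P)\|\le\|\eta\|$, so $\|\Pi(I-\widehat P)\|\le2\|\eta\|$. Thus
$$
\epsilon_1:=\|\widehat P-P\|=\|P(I-\widehat P)\|=O_p(\kappa^{-6}).
$$
Put $\tau=\kappa^3\sqrt n$. The definition of $\widehat Q$ gives $\|\widehat PM(I-\widehat Q)\|\le\tau$. It also gives $\widehat Q=A_0\widehat PM$ for a matrix with $\|A_0\|\le1/\tau$. Since $G(I-Q)=0$,
$$
\epsilon_2:=\|\widehat Q(I-Q)\|\le\|E\|/\tau=O_p(\kappa^{-2}).
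$$

*The term in $G$.* From $G=\widehat PG+(I-\widehat P)PG$ we obtain
$$
(1-\epsilon_1)\|G(I-\widehat Q)\|\le\|\widehat PG(I-\widehat Q)\|\le\tau+\|E\|.
$$
Therefore
$$
\big|\operatorname{tr}[(I-\widehat P)G(I-\widehat Q)]\big|\le\bar r\epsilon_1\|G(I-\widehat Q)\|=O_p(\kappa^{-3}\sqrt n).
$$

*The term in $E$.* We have
$$
\operatorname{tr}[(I-\widehat P)E(I-\widehat Q)]
=\operatorname{tr}E-\operatorname{tr}(\widehat PE\widehat P)-\operatorname{tr}(\widehat QE\widehat Q)+\operatorname{tr}(\widehat PE\widehat Q).
$$
Let $W$ project on the sum of the ranges of $P$ and $Q$. This space has an orthonormal basis $(w_a)$ of at most $2\bar r$ vectors, independent of $\zeta$. By Lemma A.2(ii), $w_a'Ew_{a'}=\langle\eta,\Psi w_{a'}w_a'\rangle=O_p(\kappa\sqrt N)$. For $A,B\in\{\widehat P,\widehat Q\}$, it follows that
$$
\|AEB\|\le\|WEW\|+2(\epsilon_1+\epsilon_2)\|E\|
=O_p(\kappa\sqrt N+\kappa^{-1}\sqrt n)=o_p(\sqrt n).
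$$
Each $AEB$ has rank at most $\bar r$, so its trace is $o_p(\sqrt n)$. Finally, $\operatorname{tr}E=\langle\eta,\Psi\rangle$. ∎

## Appendix C. Proofs of Theorems 3.1 and 4.1

For a bounded nonrandom sequence $h$, write
$$
\delta=\eta\cdot h/\sqrt n,\qquad U^h=U-\delta,\qquad
\Delta_\ell(h)=n^{-1/2}\langle\eta_\ell,\nabla V(U^h)\rangle.
$$

**Lemma C.1.** *If $F_n(\eta,U)=o_p(1)$ for nonrandom measurable functions $F_n$, then $F_n(\eta,U^h)=o_p(1)$.*

*Proof.* The law of $(\eta,U^h)$ has density $e^{V(u)-V(u+\delta)}$ relative to the law of $(\eta,U)$. By (A.1), the logarithm of this density at $(\eta,U^h)$ is
$$
V(U-\delta)-V(U)\le-\langle\delta,\psi\rangle+K\|\delta\|_F^2/2=:\mathcal R.
$$
Here $E|\mathcal R|\le C$. For any measurable set $A$ and any $c>0$, we therefore have
$$
P\{(\eta,U^h)\in A\}\le C/c+e^cP\{(\eta,U)\in A\}.
$$
The claim follows. ∎

**Lemma C.2.** *$\Delta(h)=\Delta-Jh+o_p(1)$.*

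*Proof.* Let $\phi=\phi_{\theta^*}$. By (B.2) and Lemma A.2(ii), $\langle\eta_\ell,(\nabla V-\phi)(U)\rangle=o_p(\sqrt n)$. By Lemma C.1, the same holds at $U^h$. It therefore suffices to expand $\phi$.

The $(i,t)$ entry of $\phi(U^h)-\phi(U)+\nabla\phi(U)\delta$ is bounded in absolute value by
$$
\frac12\sum_{\alpha=(i,\omega,\vartheta)}|\theta_\alpha^*|\Big(\sum_{j,v}\omega_{jv}\delta_{j,t+v}\Big)^2.
$$
Each inner sum is sub-Gaussian with variance proxy $Ck^3/n$. The inner product of this remainder with $\eta_\ell$ thus has expected absolute value $O(k^4)=o(\sqrt n)$. Hence
$$
\Delta_\ell(h)-\Delta_\ell=-\frac1n\sum_{\ell'}h_{\ell'}\langle\eta_\ell,\nabla\phi(U)\eta_{\ell'}\rangle+o_p(1).
$$
Put $\xi=B_{\ell'}B_\ell'\phi$. By Lemma A.2(ii) and (B.1),
$$
\langle\eta_\ell,\nabla\phi(U)\eta_{\ell'}\rangle=\operatorname{div}\xi(U)+O_p(k^3\sqrt n).
$$
Apply Lemma A.1(ii) to $\xi$, with $a=Ck^3$ and $L=n$, and then use (B.2). This gives
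$$
\operatorname{div}\xi(U)=(B_\ell'\phi(U))'(B_{\ell'}'\psi)+O_p(k^3\sqrt n)=nJ_{\ell\ell'}+o_p(n).\qquad∎
$$

**Lemma C.3.** *$J$ and $J^{-1}$ are $O_p(1)$, and $J^{-1/2}\Delta\to^dN(0,I_d)$.*

*Proof.* By Assumption 3.2, the eigenvalues of $J$ lie between $\|\psi\|_F^2/(Kn)$ and $K\|\psi\|_F^2/n$. We know that $E\|\psi\|_F^2\le Kn$.

For a lower bound, apply Lemma A.1(ii) to $\xi_{it}=\arctan u_{it}$. With Jensen's inequality,
$$
\frac\pi2\frac{\|\psi\|_F}{\sqrt n}\ge\frac{\langle\xi(U),\psi\rangle}n
=\frac1n\sum_{i,t}\frac1{1+u_{it}^2}+o_p(1)
\ge\frac1{1+\|U\|_F^2/n}+o_p(1).
$$
Since $\|U\|_F^2/n=O_p(1)$, we get $J^{-1}=O_p(1)$.

For a unit vector $c$, write $c'J^{-1/2}\Delta=\sum_aw_a\zeta_a$. The weights depend only on $U$, and $\sum_aw_a^2=1$. Lemma A.1(i) gives
$$
E\sum_a(B_\ell'\psi)_a^4\le C\|B_\ell\|^2\|B_\ell\|_F^2\le Cn.
$$
Hence $\sum_aw_a^4=O_p(1/n)$. Lyapunov's theorem, applied conditionally on $U$, completes the proof. ∎

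**Lemma C.4.** *$\sqrt n(\tilde\beta-\beta)=O_p(1)$.*

*Proof.* Assume $N\ge T$. With $\Gamma_b$ as in (4.1),
$$
X_\ell'R(b)=\{\Pi_\ell'R(b)+\eta_\ell'\Gamma_b\}+\eta_\ell'\{U-\eta\cdot(b-\beta)\}.
$$
The first term has rank at most $2\bar r$. By Lemma A.2, the second has operator norm at most $O_p(\sqrt n)+O_p(N)\|b-\beta\|$, uniformly in $b$. Also $\langle\eta_\ell,U\rangle=O_p(\sqrt n)$. Part (iii) of that lemma now gives, uniformly in $b$,
$$
m_\ell(b)=-\langle\eta_\ell,\eta\cdot(b-\beta)\rangle+O_p(\sqrt n)+O_p(N)\|b-\beta\|.
$$
The Gram matrix $(\langle\eta_\ell,\eta_{\ell'}\rangle)$ has smallest eigenvalue at least $n/K-O_p(\sqrt n)$, and $N=o(n)$. With probability tending to one, therefore,
$$
\|m(b)\|\ge\frac n{2K}\|b-\beta\|-O_p(\sqrt n)\quad\text{for all }b.
$$
At a lattice point nearest to $\beta$, $\|m(b)\|=O_p(\sqrt n)$. So a minimizer exists and has the stated rate. ∎

**Proof of Theorem 3.1.** The matrix $\widehat\Psi(\beta)$ is a function of $\Gamma+U$, so it is independent of $\zeta$. Propositions 3.2 and 3.3 and Lemma A.2(ii) give
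$$
\widehat\Delta(\beta)=\Delta+o_p(1). \tag{C.1}
$$
This holds for every sequence $\Gamma$ of rank at most $\bar r$.

Let $b=\beta+h/\sqrt n$. The statistic $\widehat\Delta(b)$ depends only on $X$ and on $R(b)=\Gamma_b+U^h$. Apply (C.1) with $\Gamma_b$ in place of $\Gamma$, and use Lemma C.1 to replace $U$ by $U^h$. With Lemma C.2, this gives
$$
\widehat\Delta(\beta+h/\sqrt n)=\Delta(h)+o_p(1)=\Delta-Jh+o_p(1). \tag{C.2}
$$

The vector $\tilde h=\sqrt n(\tilde\beta-\beta)$ is tight and lies in a nonrandom translate of $\mathbb Z^d$. A fixed ball contains boundedly many points of that translate. Since (C.2) holds for every bounded sequence, a union bound extends it to $\tilde h$ and to $\tilde h+e_\ell$. Hence $\widehat J=J+o_p(1)$ and
$$
\sqrt n(\hat\beta-\beta)=\tilde h+\widehat J^{-1}\{\Delta-J\tilde h+o_p(1)\}=J^{-1}\Delta+o_p(1).
$$
Lemma C.3 gives the remaining statements. ∎

**Proof of Theorem 4.1.** The law of $X$ is fixed in (4.1), and $Y-X\cdot b-\Gamma_b=U^h$. The log likelihood ratio is therefore $V(U)-V(U-\delta)$. The function
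$$
f(s)=V(U)-V(U-s\delta)+Ks^2\|\delta\|_F^2/2
$$
is convex. At each fixed $s$ it is almost surely differentiable, and Lemma C.2 gives
$$
f'(s)=h'\Delta-s\,h'Jh+Ks\|\delta\|_F^2+o_p(1).
$$
By monotonicity, $f(1)-f(0)$ lies between the left and right Riemann sums of $f'$ on any fixed grid. Let $N,T\to\infty$ and then refine the grid. Since $J$ and $\|\delta\|_F$ are tight, the expansion follows.

If $J\to^pJ_0$, then $\Delta\to^dN(0,J_0)$ by Lemma C.3, so the submodel is locally asymptotically normal. The lower bound is then the local asymptotic minimax theorem (Hájek 1972). Theorem 3.1 applies along $P_h$ for every bounded sequence $h$, which gives attainment. ∎

## Appendix D. Proof of Theorem 4.2

We put a prior on $O$. In case (a), it is uniform on permutations. In case (b), $O$ is the real representation of a Haar unitary matrix $W$ of order $q=N/4$. Let $\bar P_\rho$ be the resulting mixture law of $U$, with density $\bar p_\rho$. Let $\gamma$ be the standard Gaussian law on $\mathbb R^n$.

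*Step 1: entropy.* We find a fixed $\rho_1\in(0,1)$ with $\mathrm{KL}(\bar P_{\rho_1}\|\gamma)=o(n)$. If $p_1,p_2$ are the densities of $T$ draws from $N(0,I+A_1)$ and $N(0,I+A_2)$, with $\|A_j\|<1$, a Gaussian integral gives $\int p_1p_2/\gamma=\det(I-A_1A_2)^{-T/2}$. Both priors are Haar measures on groups, so
$$
\mathrm{KL}(\bar P_{\rho_1}\|\gamma)\le\log\int\bar p_{\rho_1}^2/\gamma=\log E\det(I-\rho_1^2O)^{-T}. \tag{D.1}
$$

In case (a), we use the cycle calculation from the literature on correlated databases (for example, Elimelech and Huleihel 2023). Choose $c>0$ with $\log N\ge cT$ eventually, and let $\rho_1^2=1-e^{-c}$. A cycle of length $j$ contributes the factor $(1-\rho_1^{2j})^{-T}\le N$. The expectation in (D.1) is therefore at most
$$
EN^{\#\text{cycles}}=\binom{N+N/2-1}{N/2}\le4^N.
$$
The entropy is $O(N)=o(n)$.

In case (b), take $\rho_1=1/2$. The expectation in (D.1) is $Ee^{F(W)}$, where
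$$
F(W)=2T\sum_{j\ge1}\rho_1^{2j}\operatorname{Re}\operatorname{tr}(W^j)/j.
$$
Invariance under multiplication by a complex phase gives $EF=0$. The function $F$ is $CT\sqrt q$-Lipschitz in Frobenius norm. An $L$-Lipschitz function of a Haar unitary matrix satisfies $P(F\ge EF+x)\le e^{-cqx^2/L^2}$, with $c$ universal (Meckes and Meckes 2013). The entropy is therefore $O(T^2)=o(n)$.

*Step 2: Fisher information.* The Ornstein–Uhlenbeck flow replaces $U$ by $e^{-s}U+\sqrt{1-e^{-2s}}\,G$, with $G\sim\gamma$ independent. It carries $\bar P_{\rho_1}$ to $\bar P_{e^{-2s}\rho_1}$. Along this flow, the Fisher information relative to $\gamma$ is nonincreasing, and its integral over $s\ge0$ is the initial relative entropy (Bakry et al. 2014, Chapter 5). For $\rho=e^{-2}\rho_1$, Step 1 gives
$$
E\|\nabla\log\bar p_\rho(U)+U\|_F^2=o(n).
$$
Under the mixture, $E\|U\|_F^2=n$ and $E\langle\nabla\log\bar p_\rho(U),U\rangle=-n$. Thus $E\|\nabla\log\bar p_\rho(U)\|_F^2=n+o(n)$.

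*Step 3: risk.* In the regression $Y=\beta X+U$ with $U\sim\bar P_\rho$, the information for $\beta$ is $E\langle X,\nabla\log\bar p_\rho(U)\rangle^2=n+o(n)$. Give $\beta$ the prior proportional to $\cos^2(\pi\sqrt n\beta/(2H))$ on $|\beta|\le H/\sqrt n$. Its information is $\pi^2n/H^2$.

The van Trees inequality (Gill and Levit 1995) bounds the Bayes mean squared error below by the reciprocal of the sum of these two informations. Apply it to $\check\beta$ truncated to the support of the prior. The squared error of the truncated estimator, multiplied by $n$, is at most $\min\{n(\check\beta-\beta)^2,4H^2\}$. A supremum over $(O,\beta)$ is at least the prior average, and the theorem follows. ∎

## Appendix E. Proof of Proposition 3.1

Nearly local sequences are closed under sums and transposes. They are also closed under products. Indeed, a best $D$-local approximation $M_D$ is obtained by setting entries to zero, so $\|M_D\|\le(D+1)(2D+1)\|M\|$. Now use
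$$
\|M\widetilde M-M_D\widetilde M_{D'}\|_F\le\|M-M_D\|_F\|\widetilde M\|+\|M_D\|\,\|\widetilde M-\widetilde M_{D'}\|_F,
$$
choosing $D$ first and $D'$ second.

If also $\|M^{-1}\|=O(1)$, then $M^{-1}=(M'M)^{-1}M'$ is nearly local. This is because $(M'M)^{-1}$ is approximated in operator norm, uniformly in $n$, by polynomials in $M'M$.

Finally, consider an $N\times N$ matrix with absolute row and column sums at most $K$, acting period by period. It is nearly local. Deleting entries of size at most $\epsilon$ leaves a graph of degree at most $2K/\epsilon$, and removes squared mass at most $K\epsilon$ from each row.

**(a)** Conditions (i) and (iii) are immediate, and (ii) follows from the net argument of Lemma A.2. The score is $\Omega^{-1}U$, and $\Omega^{-1}$ is nearly local. The bound $E\|(\Omega^{-1}-M_D)U\|_F^2\le\|\Omega\|\|\Omega^{-1}-M_D\|_F^2$ gives (iv).

For the first sufficient condition, delete the lags $|v|\ge L$ and the pairs with $\sum_v|Eu_{it}u_{j,t+v}|\le\epsilon$, and argue as above. For the second, deleting the small entries removes squared mass $O(1)$ from $\Sigma_u$. At most $O(N/D)$ units then have degree above $D$. Deleting their rows and columns removes squared mass $O(N/D)$.

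**(b)** Stationarity is immediate. We have $U=\sum_{v\ge0}\Phi^vS\mathcal E_v$, where $\mathcal E_v=(\varepsilon_{1-v},\dots,\varepsilon_{T-v})$. A matrix of independent centered entries with bounded fourth moments has expected norm $O(\sqrt{N\vee T})$ (Latała 2005). This proves (ii). The same representation gives $\|\operatorname{cov}(U)\|=O(1)$.

Let $G$ be the $n\times n$ matrix such that $Gu$ has first column zero and $t$th column $S^{-1}(u_t-\Phi u_{t-1})$ for $t\ge2$. It is nearly local, and
$$
V(u)=V_{\rm in}(u_1)+\sum_i\sum_{t\ge2}V_i((Gu)_{it}).
$$
The double sum has bounded Hessian. The density $e^{-V_{\rm in}}$ is a mixture of translates of the density of $S\varepsilon_1$. Condition (i) is preserved by such mixtures, by Hölder's inequality. So (i) holds for $U$.

Let $g$ apply $V_i'$ entrywise in periods $t\ge2$, with first column zero. Then $\psi=G'g(GU)$, up to a first-period term of mean squared norm $O(N)$. The nonzero entries of $g(GU)$ are independent, centered and sub-Gaussian by Lemma A.1(i). Since $g$ is Lipschitz,
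$$
E\|G'g(GU)-G_D'g(G_{D'}U)\|_F^2\le C\|G-G_D\|_F^2+C\|G_D\|^2\|G-G_{D'}\|_F^2.
$$
The approximating field is local. Choosing $D$ and then $D'$ proves (iv).

**(c)** The row sum bound gives (i), and (iii) is immediate. A centered strongly log-concave vector is sub-Gaussian, so the net argument gives (ii).

Let $A_i$ consist of $i$ and the units $j$ with $\sup|\partial_i\partial_jV_0|>\epsilon$. By symmetry of the Hessian, these sets form a $D$-system with $D\le1+K/\epsilon$. Every conditional law of $U$ is strongly log-concave. It therefore satisfies $\operatorname{var}f\le KE\|\nabla f\|^2$ (Brascamp and Lieb 1976). The conditional variance of $\psi_{it}$ given $(u_{jt})_{j\in A_i}$ is thus at most
$$
K\sum_{j\notin A_i}\sup|\partial_i\partial_jV_0|^2\le K^2\epsilon.
$$
This proves (iv).

**(d)** Condition (i) holds because the law is a Gaussian location mixture, and (iii) is immediate. Extend $z$ and $u$ to the whole lattice. We have $\psi_{it}=E[z_{it}\mid U]/\sigma$.

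Let $a_L$ be the second moment of the conditional expectation of $z_{it}/\sigma$ given $u$ on the space-time box of radius $L$ about $(x_i,t)$. By stationarity, $a_L$ does not depend on the site. By martingale convergence, $a_L\uparrow a_\infty$, the value for the whole lattice.

If the box lies inside the observed window, the expected conditional variance of $\psi_{it}$ given the box is $E\psi_{it}^2-a_L\le a_\infty-a_L$. The remaining sites form a vanishing fraction. This proves (iv). ∎

**Concentration of $J$.** Each entry of $nJ$ is $\psi'A\psi$ for a symmetric $A$ with $\|A\|=O(1)$. In (a) and (b), $\psi$ is a bounded linear image of independent sub-Gaussian variables, up to a term of norm $o_p(\sqrt n)$. The corresponding quadratic form has variance $O(n)$. In (c), the Brascamp–Lieb inequality gives $\operatorname{var}(\psi'A\psi)\le CE\|\psi\|_F^2=O(n)$. So $J-EJ=o_p(1)$ in all three cases.
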